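\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\qed}{\rule{1mm}{3mm}}
\newenvironment{proof}{\vspace*{\parsep}\noindent {\bf proof:}}{\qed\\[1em]}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Ba}{{\cal N}}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Sg}[1]{{\bf \Sigma}^0_{#1}}
\newcommand{\Pg}[1]{{\bf \Pi}^0_{#1}}
\begin{document}

\title{On the Borel Hierarchy Theorem in Kleene's Basic System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Borel hierarchy theorem is true classically, by diagonalization,
and true intuitionistically, by Brouwer's continuity principle. We show
that it is not provable in Kleene's basic system, the common core of
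classical and intuitionistic analysis. There is a Heyting-valued model
of IZF, Dependent Choice and decidable bar induction in which every
positively Borel set, and even every positively projective set, is
$\Sg3$. No earlier level would do, since bar induction separates $\Sg2$
from $\Pg2$.
\end{abstract}

\section{Introduction}

Does the Borel hierarchy keep growing? Does each level bring sets that
were not there before?

On this much the classical mathematician and the intuitionist agree.
The former has Lebesgue's theorem, proved by diagonalizing against a
universal set. The latter has Veldman's theorem \cite{V1}, proved from
Brouwer's continuity principle and countable choice. Since they reach
the same conclusion, one might expect there to be a proof which both of
them could accept.

Neither of those two proofs is a candidate. The continuity principle is
classically false. As for diagonalization, if every $\Pg n$ set were
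$\Sg n$, it would produce a statement equivalent to its own formal
dual, the one with the quantifiers interchanged and the matrix negated.
It follows that both statements are false. Constructively, that is not
yet a contradiction.

Let us make the question precise. A subset of Baire space
$\Ba=\N^\N$ is open, or $\Sg1$, if it is
$\{x \mid \exists m\; e(x\rs m)\neq 0\}$ for some $e\in\Ba$. It is
closed, or $\Pg1$, if it is $\{x \mid \forall m\; e(x\rs m)=0\}$ for
some $e$. The $\Sg{n+1}$ sets are the countable unions of $\Pg n$ sets,
and the $\Pg{n+1}$ sets are the countable intersections of $\Sg n$
sets. As in \cite{V1,V2}, complementation is not among the operations.
The {\it positively Borel} sets are generated from the open and closed
sets by countable unions and intersections. The {\it positively
projective} sets are generated from them by projection and
co-projection, that is, by $\exists y\in\Ba$ and $\forall y\in\Ba$.

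The standard neutral ground is Kleene's basic system \cite{KV}, which we
call BSK. It consists of two-sorted intuitionistic arithmetic, countable
choice, and decidable bar induction. Adding excluded middle gives
classical analysis, and adding Brouwer's principle of continuous choice
gives intuitionistic analysis. It is also the setting in which J.~R. and
Y.~N.~Moschovakis \cite{MM} develop descriptive set theory for both
audiences at once. So the question is whether BSK proves the hierarchy
theorem.

Two known results come close, from opposite sides. J.~R.~Moschovakis
\cite{M1} observed that Church's Thesis, with choice, collapses the
positive arithmetical hierarchy at $\Sigma^0_3$ (see also
\cite[\S7.3]{V2}), and the same computation works for sets of
sequences. But Church's Thesis contradicts bar induction, so this says
nothing about BSK. On the other side, by a lemma of Solovay
\cite{M1,M2}, BSK together with Markov's Principle (MP) proves that the
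jump of a sequence cannot fail to exist. That is enough to run the
classical argument at each finite level. To our knowledge, the case of
bar induction without MP or continuity has been left undecided. The
situation is as follows, with countable choice assumed throughout.

\begin{center}
\begin{tabular}{c|c|c}
 & MP not assumed & MP assumed\\
\hline
no bar induction & can collapse \cite{M1} & can collapse \cite{M1}\\
\hline
decidable & {\bf can collapse,} & no collapse at a\\
bar induction & {\bf thms \ref{collapse} and \ref{main}} & finite level \cite{M1,M2}\\
\hline
bar induction & no collapse \cite{V1} & no collapse \cite{V1}\\
and continuity & &
\end{tabular}
\end{center}

We fill in the remaining entry, and find the first level at which the
hierarchy theorem becomes unprovable. The positive result is short, and
we make no claim of priority for it.\\

{\bf Theorem \ref{second}} {\it BSK proves that some $\Sg2$ set is not
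$\Pg2$, and that some $\Pg2$ set is not $\Sg2$.}\\

At the next level the theorem can fail completely.\\

{\bf Theorem \ref{collapse}} {\it There is a non-trivial Heyting-valued
model of IZF + DC in which the $\Sg3$ sets are closed under countable
unions, countable intersections, projection and co-projection. In it,
every positively Borel set and every positively projective set is a
countable union of $\Pg2$ sets with at most one element each.}\\

{\bf Theorem \ref{main}} {\it The same model satisfies bar induction
for monotone $\Sg2$ bars, and hence for decidable bars. So BSK does not
prove that some $\Pg3$ set is not $\Sg3$. Nor does it prove that some
analytic, or some positively projective, set is not positively Borel.}\\

For comparison, Veldman \cite{V2} shows that continuous choice collapses
the positive projective hierarchy to ${\bf\Sigma}^1_2$, while the Borel
hierarchy stays proper. Our theorems do not extend to bar induction for
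arbitrary monotone bars. That fails in our model, and we return to it in
the last section.

Our meta-theory is ZFC. We use Grayson's theorem \cite{G} that, for any
complete Heyting algebra $H$, the Heyting-valued universe $V^H$
satisfies intuitionistic set theory IZF. DC is Dependent Choice. The
unprovability results thus hold for IZF + DC + decidable bar induction
as well, and owe nothing to the weakness of BSK in forming sets.

Several ingredients of the construction come from elsewhere. Giving
distinct numbers to uncountably many objects by finite conditions is the
usual collapsing forcing. Deriving choice from disjoint refinements of
covers is standard in sheaf models. Proving bar induction by building a
point and a path together goes back to Fourman and Hyland \cite{FH}.
Lemma \ref{only} uses a technique from Lubarsky \cite{L}: a condition
holds only finitely many components of the generic object in place, so
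what it forces can be tested by moving all the others.

As for notation, $s,u,v$ are finite sequences of natural numbers, and
tuples and finite sequences are silently coded as numbers. We write
$x\rs m$ for the first $m$ values of $x$, and $u\subset x$ if $u$ is an
initial segment of $x$. Finite powers of $\Ba$ are identified with $\Ba$
by pairing values. By countable choice, the $\Sg3$ sets are just those
of the form
\[ \{x \mid \exists j\,\forall k\,\exists m\;\; e(j,k,x\rs m)\neq0\}. \]
A set $B$ of finite sequences is a {\it bar} if every $x\in\Ba$ has an
initial segment in $B$. It is {\it monotone} if it is closed under
extension, and it is $\Sg2$ if it is
$\{s\mid \exists j\,\forall m\; e(s,j,m)=0\}$ for some $e\in\Ba$. A set
$Q$ is {\it inductive} if $s\in Q$ whenever $s^\frown i\in Q$ for all
$i$. {\it Bar induction for $B$} says that if $B$ is a bar, then every
inductive $Q\supseteq B$ contains the empty sequence. There is never any
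restriction on $Q$.

\section{The hierarchy does not collapse at the second level}

\begin{theorem}\label{second}
BSK proves that some $\Sg2$ set is not $\Pg2$, and that some $\Pg2$ set
is not $\Sg2$.
\end{theorem}

The examples are the classical ones. Let Fin be the $\Sg2$ set of
sequences which are eventually 0, and Inf the $\Pg2$ set of those $x$
with $\forall k\,\exists t\geq k\; x(t)\neq0$. The first half is the
familiar Baire category argument, which is constructive as it stands.

\begin{proposition}
{\rm Fin} is not $\Pg2$.
\end{proposition}
\begin{proof}
Suppose Fin $=\bigcap_k O_k$ with each $O_k$ open. Let $u_0$ be empty.
Given $u_k$, the sequence $u_k0^\omega$ is in $O_k$, so by searching
through the code of $O_k$ we find an $m$ such that every sequence
extending $u_k0^m$ is in $O_k$. Let $u_{k+1}=u_k0^m1$. The union of the
$u_k$'s is in every $O_k$, but not in Fin.
\end{proof}

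The dual argument would need MP for its searches. Bar induction can
stand in for it.

\begin{proposition}
{\rm Inf} is not $\Sg2$.
\end{proposition}
\begin{proof}
Suppose Inf $=\bigcup_n F_n$, where
$F_n=\{x\mid\forall m\; e(n,x\rs m)=0\}$. Say that $u$ {\it survives}
$n$ if $e(n,v)=0$ for every initial segment $v$ of $u$. For $s$ of
length $n$, let $s^*=0^{s(0)}1\,0^{s(1)}1\cdots0^{s(n-1)}1$, and define
$y^*$ for $y\in\Ba$ likewise. Let $B$ consist of the finite sequences
having an initial segment $s^\frown i$ such that $s^*0^i$ survives
length$(s)$. Clearly $B$ is decidable.

$B$ is a bar: each $y^*$ is in Inf, hence in some $F_n$, and then
$y\rs(n+1)\in B$. It is also inductive. For suppose that every
$s^\frown i$ is in $B$ and $s$ is not. Then every $s^*0^i$ survives
length$(s)$, which puts $s^*0^\omega$ into Inf, an absurdity. So
$s\in B$, by decidability. Bar induction with $Q=B$ now gives that the
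empty sequence is in $B$, which it isn't.
\end{proof}

\section{The hierarchy can collapse at the third level}

\begin{theorem}\label{collapse}
There is a non-trivial Heyting-valued model of IZF + DC in which the
$\Sg3$ sets are closed under countable unions, countable intersections,
projection and co-projection. In it, every positively Borel set and
every positively projective set is a countable union of $\Pg2$ sets with
at most one element each.
\end{theorem}

It will be enough to deal with one universal set. Let $\theta(f)$ be the
formula
\[ \exists x\in\Ba\;\forall y\in\Ba\;\exists j\,\forall k\,\exists m\;\;
   f(j,k,x\rs m,y\rs m)\neq0, \]
and let $W=\{f\in\Ba\mid\theta(f)\}$. Note that the constant sequence
$\underline 1$ is in $W$.

Church's Thesis collapses the hierarchy by giving every sequence a
number. It contradicts bar induction because the values of a sequence
can be computed from its number. We too will give the sequences numbers,
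but the number $n$ will describe only a $\Pg2$ set $G_n$. At each point
of the spaces we use, all but at most one of the $G_n$'s will be the
whole of Baire space, and that is what saves bar induction. Even so, no
more than one sequence can be {\it forced} into any $G_n$. We will
arrange for the sequences so forced to be exactly the members of $W$.

\subsection{Labels and Points}

The sets $G_n$ are defined from a parameter $\beta\in\Ba$. Using a
bijection, regard each value $\beta(t)$ as a pair $(n,u)$ of a number
and a finite sequence. We refer to numbers in this role as {\it
columns}.

\begin{definition}
Column $n$ \underline{rejects} $x$ at time $t$ if $\beta(t)=(n,u)$ for
some $u\subset x$. Let
\[ G_n(\beta)=\{x\in\Ba\mid\forall k\;\exists t\geq k\;\;
   \mbox{column $n$ does not reject $x$ at time $t$}\}. \]
Column $n$ is \underline{full} for $\beta$ if $G_n(\beta)=\Ba$.
\end{definition}

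Rejection is decidable, so $G_n(\beta)$ is $\Pg2$. In the classical
meta-theory, if column $n$ is not full, then the first component of
$\beta(t)$ is $n$ for all large $t$. Hence {\it at most one column fails
to be full.}

The generic object will consist of $\beta$ and, for each member $a$ of a
certain index set $L$, a column $n_a$ and a sequence $x_a$. The members
of $L$ are called {\it labels}. A label is a proposed recipe for
computing $x_a$ from $\beta$ and from the data attached to countably
many earlier labels.

Here are the details. For any set $I$, the {\it coordinates over $I$}
are the formal symbols $\beta(t)$, $n_a$ and $x_a(k)$, for $t,k\in\N$
and $a\in I$. A {\it condition over $I$} is a finite partial function
from these coordinates to $\N$. Two conditions are {\it compatible} if
their union is a function. Every label will be a pair $a=(I_a,h_a)$, and
a {\it fragment} is a countable set $I$ of labels such that
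$I_a\subseteq I$ for all $a\in I$.

\begin{definition}
$L$ is the smallest set which contains $(I,h)$ whenever $I\subseteq L$
is a fragment and $h$ is a set of triples $(r,k,i)$, with $r$ a
condition over $I$ and $k,i\in\N$.
\end{definition}

A triple $(r,k,i)\in h_a$ is to be read as ``if $r$ holds then
$x_a(k)=i$''. Labels are hereditarily countable, so $L$ really is a set,
and the relation $b\in I_a$ is well-founded. Countable unions of
fragments are fragments, and so is each $I_a\cup\{a\}$. Therefore every
countable set of labels is contained in a fragment. From now on $I,J,K$
are fragments, and $P$ is the set of all conditions over $L$.

Call a label $a$ {\it blank} if $I_a$ is empty and $h_a$ has no triple
with $k=0$. There are uncountably many blank labels, and adding
countably many of them to a fragment gives a fragment.

Let $Y_I$ be the space of all total functions from the coordinates over
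$I$ to $\N$, with the product topology. Each $z\in Y_I$ determines a
sequence $\beta^z$ and, for $a\in I$, a number $n_a^z$ and a sequence
$x_a^z$. We write $z\rs I$ and $q\rs I$ for restriction to the
coordinates over $I$, which always include those of $\beta$.

The points we are interested in depend on two sets of labels: a set $C$,
whose recipes are to be carried out, and a set $A$, whose sequences are
to be accepted by their columns. For the moment these are arbitrary.

\begin{definition}
$X_I$ is the set of those $z\in Y_I$ such that:
\begin{enumerate}
\item[(X1)] the numbers $n_a^z$, for $a\in I$, are distinct;
\item[(X2)] if $a\in I\cap C$, $(r,k,i)\in h_a$ and $r\subseteq z$, then
$x_a^z(k)=i$;
\item[(X3)] if $a\in I\cap A$, then $x_a^z\in G_{n_a^z}(\beta^z)$.
\end{enumerate}
\end{definition}

The first two requirements define closed sets and the third a
$G_\delta$ set, so $X_I$ is $G_\delta$ in the metrizable space $Y_I$. If
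$I\subseteq J$ and $z\in X_J$, then $z\rs I\in X_I$. Also
$X_\emptyset=Y_\emptyset$.

\subsection{The Heyting Algebra}

No point can give distinct columns to all the labels at once. So we
define the algebra from covers which are valid on some fragment.

\begin{definition}
$U\subseteq P$ \underline{covers} the condition $q$ if there is a
fragment $I$, with $q$ over $I$, such that every $z\in X_I$ extending
$q$ extends some member of $U$. Let $\cl(U)$ be the set of conditions
covered by $U$, and let $H=\{U\subseteq P\mid\cl(U)=U\}$.
\end{definition}

If $I$ witnesses a cover, then so does any larger fragment. Thus
countably many covers always have a common witness.

\begin{lemma}
Ordered by inclusion, $H$ is a complete Heyting algebra. Its meets are
intersections, and its joins are given by
$\bigvee_jU_j=\cl(\bigcup_jU_j)$.
\end{lemma}
\begin{proof}
Clearly $\cl$ is monotone and $U\subseteq\cl(U)$. By enlarging the
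witness, $\cl(U)$ is closed under extension of conditions. Suppose
$\cl(U)$ covers $q$, with witness $I$. Only countably many members of
$\cl(U)$ are over $I$, and a fragment containing $I$ and witnesses for
all of those shows that $U$ covers $q$. So $\cl$ is idempotent.

Now let $U$ and $V$ be closed under extension. A point which extends
$r\in U$ and $r'\in V$ extends $r\cup r'\in U\cap V$. Hence
$\cl(U)\cap\cl(V)=\cl(U\cap V)$. This makes $\cl$ a closure operator,
preserving finite meets, on the complete Heyting algebra of
extension-closed subsets of $P$. The fixed points of any such operator
form a complete Heyting algebra, with the meets and joins stated.
\end{proof}

The bottom of $H$ is $0=\cl(\emptyset)$, and the top is $1=P$. An
element of $H$ is 1 exactly when it contains the empty condition. Write
$[q]$ for $\cl(\{q\})$. Each $U\in H$ is the join of the $[q]$ with
$q\in U$. Each $[q]$ has a complement, namely the closure of the set of
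conditions incompatible with $q$.

We still have to choose $C$ and $A$. We would like $C$ to consist of the
labels whose recipes define a sequence, and $A$ of the labels whose
sequences are in $W$. That is circular, since both notions depend on
$H$. But $\theta$ is a positive formula, and the family of the $x_a$'s
was fixed in advance. This makes the dependence monotone.

For labels $a,b,c$ and numbers $j,k$, let $U_{abcjk}$ be the set of
conditions which, for some $m$, give values $u$ to $x_b\rs m$ and $v$ to
$x_c\rs m$, and a non-zero value to $x_a(j,k,u,v)$. Given $(C,A)$,
define $(C',A')$ as follows, with $X_I$ and $\cl$ computed from $(C,A)$.
\begin{itemize}
\item $a\in C'$ iff, for every $z\in X_{I_a}$ and every $k$, there is
exactly one $i$ such that $(r,k,i)\in h_a$ for some $r\subseteq z$.
\item $a\in A'$ iff the empty condition belongs to
\begin{equation}\label{value}
\cl\Big(\bigcup_{b\in L}\;\bigcap_{c\in L}\;
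\cl\Big(\bigcup_{j}\bigcap_{k}\cl(U_{abcjk})\Big)\Big).
\end{equation}
\end{itemize}
Enlarging $C$ and $A$ shrinks every $X_I$, and therefore enlarges every
$\cl(U)$. Hence it enlarges $C'$ and $A'$. By the Knaster--Tarski
theorem there is a pair with $C=C'$ and $A=A'$. {\it We fix such a pair
for the rest of the paper.} No blank label is in $C$, because
$X_\emptyset$ is non-empty.

\subsection{Safe Conditions and the Extension Lemma}

So far we don't even know that $0\neq1$. What we need is a way to build
points, starting from conditions which carry their own justification.

\begin{definition}
A condition $q$ is \underline{safe} if the values it gives to the
coordinates $n_a$ are distinct and, whenever $a\in C$ and $q$ gives
$x_a(k)$ the value $i$, there is a triple $(r,k,i)\in h_a$ with
$r\subseteq q$.
\end{definition}

\begin{lemma}\label{safe}
If $q\subseteq z\in X_I$, then there is a safe $q'$ with
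$q\subseteq q'\subseteq z$. Consequently, each $U\in H$ is the join of
the $[q]$ for safe $q\in U$.
\end{lemma}
\begin{proof}
Let $a\in I\cap C$ and $k\in\N$. Since $z\rs I_a\in X_{I_a}$ and
$a\in C'$, we can choose a triple $(r,k,i)\in h_a$ with $r\subseteq z$.
By (X2), $i=x_a^z(k)$. Call the coordinates in the domain of this $r$
the predecessors of $x_a(k)$. There are finitely many, and they are all
over $I_a$, so the predecessor relation is well-founded. By K\"onig's
Lemma, the closure of the domain of $q$ under predecessors is finite.
Let $q'$ be the restriction of $z$ to that closure. It is safe by
construction and by (X1).

For the last statement, each $q\in U$ is covered by its safe extensions,
and those are in $U$.
\end{proof}

\begin{lemma}\label{ext}
Extension Lemma: Let $I\subseteq J$, let $w\in X_I$, and let $q$ be a
safe condition over $J$ which agrees with $w$ wherever both are defined.
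Suppose we are given numbers $m_a$ for $a\in J\setminus I$, and
sequences $y_a$ for $a\in J\setminus(I\cup C)$, which agree with
whatever $q$ says about $n_a$ and $x_a$ respectively. Suppose further
that:
\begin{enumerate}
\item[(i)] the $m_a$'s are distinct from each other and from the $n_b^w$
with $b\in I$;
\item[(ii)] for $a\in(J\setminus I)\cap A$, the set $G_{m_a}(\beta^w)$
contains every sequence which agrees with what $q$ says about $x_a$.
\end{enumerate}
Then some $z\in X_J$ extends both $w$ and $q$, and has the given values
$n_a^z=m_a$ and $x_a^z=y_a$.
\end{lemma}
\begin{proof}
The data determine all of $z$ except the $x_a^z$ with
$a\in(J\setminus I)\cap C$, and (X1) holds by (i). We define the missing
sequences by recursion on the relation $b\in I_a$. Along the way we
check, for each $a\in J$, that $x_a^z$ agrees with $q$ and that (X2) and
(X3) hold for $a$.

For $a\in I$ all of this is given. For $a\notin I\cup C$, agreement with
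$q$ is given, (X2) says nothing, and (X3) follows from (ii).

That leaves $a\in C\setminus I$. Inductively, $z\rs I_a$ is in $X_{I_a}$
and agrees with $q$. As $a\in C'$, for each $k$ there is exactly one $i$
such that $(r,k,i)\in h_a$ for some $r\subseteq z\rs I_a$. Let
$x_a^z(k)$ be that $i$. Then (X2) holds. If $q$ gives $x_a(k)$ a value
$i'$, then by safety $(r,k,i')\in h_a$ for some $r\subseteq q$. This $r$
is over $I_a$, so $r\subseteq z$, and $i'=i$. So $x_a^z$ agrees with
$q$, and (X3) follows from (ii) again.
\end{proof}

Observe that (ii) is automatic when column $m_a$ is full.

\begin{lemma}\label{nonzero}
No safe condition belongs to $0$. In particular $0\neq1$.
\end{lemma}
\begin{proof}
Let $q$ be safe and over $J$. We have to find a point of $X_J$ extending
$q$. Let $w\in X_\emptyset$ agree with $q$, and have
$\beta^w(t)=(t,\emptyset)$ wherever $q$ gives $\beta(t)$ no value. Then
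every column is full. Apply the Extension Lemma with $I=\emptyset$, and
with any distinct $m_a$'s and any $y_a$'s that agree with $q$.
\end{proof}

\subsection{The Model}

Our model is $V^H$. We write $\|\phi\|$ for the truth value of $\phi$,
and $q\Vdash\phi$ for $q\in\|\phi\|$. The natural numbers of the model
are given by the canonical names for those of $V$, and we identify the
two. So a number quantifier is evaluated as a join or meet over $\N$.

Let $x_a$ also denote the name for which $\|x_a(k)=i\|$ is $[q]$, where
$q$ is the condition that only gives $x_a(k)$ the value $i$. Define the
name $\beta$ in the same way. Since a point gives each coordinate
exactly one value, these are names for members of $\Ba$. Inside the
model, $G_n$ will mean $G_n(\beta)$.

\begin{proposition}\label{DC}
If $q\Vdash\exists y\,\phi(y)$, then $q\Vdash\phi(y)$ for some name $y$.
Hence $V^H$ satisfies DC.
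\end{proposition}
\begin{proof}
The conditions which force $\phi$ of some name cover $q$, and only
countably many of them are over the witnessing fragment. List those as
$r_0,r_1,\ldots$, with $r_i\Vdash\phi(y_i)$. Since the $[r_i]$ are
complemented, the elements $c_i=[r_i]\wedge\bigwedge_{j<i}\neg[r_j]$ are
pairwise disjoint and have the same join as the $[r_i]$. Let $y$ be the
name to which each $\sigma$ belongs with value
$\bigvee_i(c_i\wedge y_i(\sigma))$, where $y_i(\sigma)$ is taken to be 0
if $\sigma$ is not in the domain of $y_i$. By disjointness,
$c_i\leq\|y=y_i\|$. So $q\Vdash\phi(y)$.

Now suppose $q$ forces that $y_0\in S$ and
$\forall y\in S\;\exists y'\in S\;R(y,y')$. By the above, and choice in
the meta-theory, there are names $y_1,y_2,\ldots$ such that $q$ forces
$y_{k+1}\in S$ and $R(y_k,y_{k+1})$ for every $k$. The name for the
sequence $\langle y_k\mid k\in\N\rangle$ is what DC asks for.
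\end{proof}

Simple statements can be checked at points. By a {\it simple} statement
we mean one of the form $\forall k\,\exists t\;\psi_0(k,t)$, where
$\psi_0$ is decided by a computation which looks up finitely many values
of $\beta$ and of some fixed, finitely many, $x_a$'s. Examples are
$x_b\in G_n$, $x_a=x_b$, and $\forall m\;x_b(s,j,m)=0$.

\begin{lemma}\label{simple}
Let $\psi$ be simple. Then $q\Vdash\psi$ iff there is a fragment $J$,
containing the labels in $q$ and $\psi$, such that $\psi$ is true at
every $z\in X_J$ extending $q$.
\end{lemma}
\begin{proof}
Each point extends a condition which contains the values needed to
decide $\psi_0(k,t)$, and that condition forces the answer. So
$\|\exists t\,\psi_0(k,t)\|=\cl(V_k)$, where $V_k$ is the set of
conditions which verify $\psi_0(k,t)$ for some $t$. A point satisfies
$\exists t\,\psi_0(k,t)$ iff it extends a member of $V_k$. Finally
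$\|\psi\|=\bigcap_k\cl(V_k)$, and countably many covers have a common
witness.
\end{proof}

Next we check that the labels account for all the sequences in the
model.

\begin{lemma}\label{labelled}
If $q\Vdash f\in\Ba$, then there is a label $a$ such that
$q\Vdash x_a=f$, while every condition incompatible with $q$ forces
$x_a=\underline1$.
\end{lemma}
\begin{proof}
For each $k$, the conditions forcing a value for $f(k)$ cover $q$. Let
$I$ witness all of these covers. Let $h$ be the set of triples
$(r,k,i)$, with $r$ over $I$, such that either $r\supseteq q$ and
$r\Vdash f(k)=i$, or else $r$ is incompatible with $q$ and $i=1$. Let
$a=(I,h)$.

We claim that $a\in C$. Fix $z\in X_I$ and $k$. If $z$ does not extend
$q$, then the triples $(r,k,i)\in h$ with $r\subseteq z$ are of the
second kind, there are such triples, and they all have $i=1$. If $z$
does extend $q$, then they are of the first kind, and there is one by
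the choice of $I$. Suppose two of them, $(r,k,i)$ and $(r',k,i')$, had
$i\neq i'$. Then $r\cup r'$ would be in 0. But $r\cup r'\subseteq z$, so
it has a safe extension by Lemma \ref{safe}, contradicting Lemma
\ref{nonzero}. So $a\in C'=C$.

Now (X2) applies to $a$. Given $k$, every $z\in X_{I\cup\{a\}}$
extending $q$ extends some $r\Vdash f(k)=i$ and has $x_a^z(k)=i$. So it
extends a condition forcing $x_a(k)=f(k)$. This shows that
$q\Vdash x_a=f$. Every $z\in X_{I\cup\{a\}}$ not extending $q$ has
$x_a^z=\underline1$, and Lemma \ref{simple} gives the second assertion.
\end{proof}

It follows that
$\|\exists x\in\Ba\;\phi(x)\|=\bigvee_{b\in L}\|\phi(x_b)\|$ and
$\|\forall y\in\Ba\;\phi(y)\|=\bigcap_{c\in L}\|\phi(x_c)\|$. Therefore
the set (\ref{value}) is just $\|\theta(x_a)\|$. Since $A=A'$, we have
\begin{equation}\label{A}
a\in A\quad\mbox{iff}\quad\|x_a\in W\|=1.
\end{equation}

\subsection{The Proof of the Collapse}

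By (X3), a sequence can be forced into $G_n$ by being the sequence of an
accepted label which occupies column $n$. The heart of the matter is
that there is no other way.

\begin{lemma}\label{only}
Suppose $q$ is safe and $q\Vdash x_b\in G_n$. Then $q$ gives $n_a$ the
value $n$ for some $a\in A$, and $q\Vdash x_b=x_a$.
\end{lemma}
\begin{proof}
We begin by isolating the situation in which column $n$ can be made to
reject $x_b$ forever.

\underline{Claim}: Let $p$ be a safe condition which says that
$u\subset x_b$. Suppose that, for every $a\in A$ to which $p$ gives
column $n$, the values $p$ gives to $x_a$ are inconsistent with
$u\subset x_a$. Then $p\not\Vdash x_b\in G_n$.

To see this, let $J$ be any fragment containing $b$ and the labels in
$p$. Let $w\in X_\emptyset$ agree with $p$, and have $\beta^w(t)=(n,u)$
wherever $p$ gives $\beta(t)$ no value. Then every column other than $n$
is full, and $G_n(\beta^w)=\{x\mid u\not\subset x\}$. Choose distinct
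numbers $m_a$, for $a\in J$, which agree with $p$ and which are
different from $n$ unless $p$ says otherwise. Choose any $y_a$'s which
agree with $p$. Hypothesis (ii) of the Extension Lemma holds for the
full columns automatically, and for column $n$ by assumption. So there
is a $z\in X_J$ extending $w$ and $p$. As $u\subset x_b^z$, we have
$x_b^z\notin G_n(\beta^z)$. Since $J$ was arbitrary, Lemma \ref{simple}
proves the Claim.

The Claim, with $p=q$ and $u$ empty, shows that $q$ gives column $n$ to
some $a\in A$. Suppose $q\not\Vdash x_b=x_a$. By Lemma \ref{simple},
there is a point $z$ of some $X_J$, extending $q$, with
$x_b^z(k)\neq x_a^z(k)$ for some $k$. By Lemma \ref{safe}, there is a
safe $p$, with $q\subseteq p\subseteq z$, which gives values to
$x_a\rs(k+1)$ and $x_b\rs(k+1)$. Being safe, $p$ gives column $n$ to no
label but $a$. So the Claim applies with $u=x_b^z\rs(k+1)$, and
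$p\not\Vdash x_b\in G_n$. That is impossible, as $p$ extends $q$.
\end{proof}

\begin{proposition}\label{W}
In $V^H$, $W=\bigcup_nG_n$, and each $G_n$ has at most one element.
\end{proposition}
\begin{proof}
By Lemmas \ref{safe} and \ref{labelled}, we need consider only safe
conditions $q$ and sequences of the form $x_b$.

Suppose $q\Vdash x_b\in G_n$, and let $a$ be as in Lemma \ref{only}.
Then $q\Vdash x_b\in W$ by (\ref{A}). If also $q\Vdash x_c\in G_n$, the
lemma yields the same $a$ for $x_c$, since $q$ is safe. So
$q\Vdash x_b=x_c$.

Conversely, suppose $q\Vdash x_b\in W$. Apply Lemma \ref{labelled} with
$f=x_b$. The resulting $x_a$ equals $x_b$ on $[q]$, and equals
$\underline1$ on the complement of $[q]$. So $\|x_a\in W\|=1$, and
$a\in A$ by (\ref{A}). By (X3) and Lemma \ref{simple}, a condition which
gives $n_a$ the value $n$ forces $x_a\in G_n$. As $n$ varies, these
conditions cover the empty one. So $\|\exists n\;x_a\in G_n\|=1$, and
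$q\Vdash\exists n\;x_b\in G_n$.
\end{proof}

The remainder of Theorem \ref{collapse} is an argument inside the model.

\begin{proposition}\label{internal}
(IZF + DC) Suppose $W=\bigcup_nG_n$, where each $G_n$ is a $\Pg2$ set
with at most one element. Then every $\Sg3$ set is a countable union of
such sets, and the $\Sg3$ sets are closed under countable unions,
countable intersections, projection and co-projection.
\end{proposition}
\begin{proof}
Let
\[ E=\{(w,x,y)\mid\exists j\,\forall k\,\exists m\;\;
   e(j,k,w\rs m,x\rs m,y\rs m)\neq0\} \]
be a $\Sg3$ subset of $\Ba^3$, and let
$S=\{w\mid\exists x\,\forall y\;(w,x,y)\in E\}$. Define
$F:\Ba\rightarrow\Ba$ by
\[ F(w)(j,k,u,v)=e(j,k,w\rs m,u,v) \]
when $u$ and $v$ have the same length $m$. At all other arguments
$(j,k,u,v)$, which $\theta$ never consults, let the value be $w(j)$.
Then $F$ is injective, and $w\in S$ iff $F(w)\in W$. Each value of
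$F(w)$ is computed from an initial segment of $w$ whose length does not
depend on $w$, so the preimage under $F$ of a $\Pg2$ set is $\Pg2$.
Hence $S=\bigcup_nF^{-1}(G_n)$ is a countable union of $\Pg2$ sets with
at most one element each.

Letting $E$ ignore $y$, or $x$, or both, we see that the same is true of
the projection of a $\Sg3$ set, of its co-projection, and of the set
itself. Closure under countable unions is countable choice. Finally, if
$S_0,S_1,\ldots$ are $\Sg3$, then by countable choice so is
$\{(w,y)\mid w\in S_{y(0)}\}$, and its co-projection is $\bigcap_iS_i$.
\end{proof}

Open sets and closed sets are $\Sg3$. So in $V^H$ the class $\Sg3$
contains everything generated from them by the four operations, and
Theorem \ref{collapse} is proved.

\section{Bar induction holds in the model}

\begin{theorem}\label{main}
The model of Theorem \ref{collapse} satisfies bar induction for monotone
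$\Sg2$ bars, and hence for decidable bars. So BSK does not prove that
some $\Pg3$ set is not $\Sg3$. Nor does it prove that some analytic, or
some positively projective, set is not positively Borel.
\end{theorem}

Let us first see why everything follows from the case of monotone $\Sg2$
bars. Suppose $B$ is a decidable bar and $Q\supseteq B$ is inductive.
Let $B'$ be the set of sequences with an initial segment in $B$. It is a
monotone bar, and it is decidable, hence $\Sg2$. Let $Q'$ be the set of
sequences which are in $Q$ or have a proper initial segment in $B$. Then
$B'\subseteq Q'$. Also $Q'$ is inductive. For if every $s^\frown i$ is
in $Q'$, then either $s\in B'$, or else every $s^\frown i$ is in $Q$ and
so $s\in Q$. Hence the empty sequence is in $Q'$, and therefore in $Q$.

With decidable bar induction and Proposition \ref{DC}, all the axioms of
BSK hold in $V^H$ when the function variables range over $\Ba$. The
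unprovability statements then follow from Theorem \ref{collapse}.

The plan for the remaining case is this. If the induction failed, we
could build a point together with a path which misses the bar at that
point. We then want to make this path the value of some $x_g$. Doing so
involves infinitely many new labels, all of which need columns, and the
point might have used every column already. So we reserve some columns
in advance, by parking blank labels on them.

\begin{proposition}
Suppose $q_0$ forces that $B$ is a monotone $\Sg2$ bar and that
$Q\supseteq B$ is inductive. Then $q_0\Vdash\emptyset\in Q$.
\end{proposition}
\begin{proof}
By Proposition \ref{DC} and Lemma \ref{labelled}, there is a label $b$
such that
\[ q_0\Vdash B=\{s\mid\exists j\,\forall m\;x_b(s,j,m)=0\}. \]
Let $I$ be a fragment containing $b$ and the labels in $q_0$. Let $D$ be
a countably infinite set of blank labels disjoint from $I$, and let
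$K=I\cup D$. Assume, toward a contradiction, that
$q_0\not\Vdash\emptyset\in Q$.

STEP 1: {\it The point and the path.} We build $\xi\in\Ba$ and
conditions $q_0\subseteq q_1\subseteq\cdots$ over $K$, whose union is a
point $z\in X_K$, such that
\begin{equation}\label{fail}
q_i\not\Vdash\xi\rs i\in Q\quad\mbox{for all }i.
\end{equation}
Write $X_K=\bigcap_iO_i$ with each $O_i$ open in $Y_K$, and enumerate
the coordinates over $K$. Suppose we have $q_i$ and $\xi\rs i$. Since
$q_i$ forces $Q$ to be inductive, we can choose $\xi(i)$ so that
$q_i\not\Vdash\xi\rs(i+1)\in Q$. Consider the conditions
$r\supseteq q_i$ over $K$ which give a value to the $i^{th}$ coordinate,
and all of whose extensions in $Y_K$ lie in $O_i$. They cover $q_i$,
with witness $K$. So one of them does not force $\xi\rs(i+1)\in Q$, and
we take it as $q_{i+1}$. The union $z$ is total and lies in every $O_i$.

STEP 2: {\it The path meets the bar at another point.} Let $g$ be a
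blank label not in $I$. Now $q_0$ forces that $x_g$ has an initial
segment in $B$. So $q_0$ is covered by the conditions $r$ which, for
some $s$ and $j$, say that $s\subset x_g$ and force
\begin{equation}\label{inB}
\forall m\;x_b(s,j,m)=0.
\end{equation}
Let $J\supseteq I\cup\{g\}$ witness this cover.

The columns $n_d^z$, for $d\in D$, are distinct from each other and from
the $n_c^z$ with $c\in I$. All but at most one of them are full for
$\beta^z$. Choose distinct numbers $m_a$, for $a\in J\setminus I$, from
among these full columns. Since $g\notin C$, we may put $y_g=\xi$; let
the other $y_a$'s be arbitrary. The Extension Lemma, with $w=z\rs I$ and
the empty condition, gives a point $z'\in X_J$ which extends $z\rs I$
and has $n_a^{z'}=m_a$ and $x_g^{z'}=\xi$.

As $z'$ extends $q_0$, it extends some $r$ in the cover. By Lemma
\ref{safe} we may take $r$ to be safe. So we have a safe
$r\subseteq z'$, an $s\subset\xi$, and a $j$ such that $r$ forces
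(\ref{inB}).

STEP 3: {\it Back to the first point.} The condition $r$ need not be
part of $z$, because it mentions labels outside $I$. But for a statement
like (\ref{inB}), all that those labels do is keep certain columns
occupied, and the blank labels do that just as well.

Let $D_0$ be the finite set of those $d\in D$ such that $r$ gives the
column $n_d^z$ to some label outside $I$. Every column that $r$ gives to
a label outside $I$ arises in this way. Let $r'$ consist of $r\rs I$
together with the value $n_d^z$ for the coordinate $n_d$, for each
$d\in D_0$. Then $r'\subseteq z$.

We claim that $r'$ forces (\ref{inB}). If not, then by Lemma
\ref{simple} there is a $w\in X_K$ extending $r'$ with
$x_b^w(s,j,m)\neq0$ for some $m$. By Lemma \ref{safe} there is a safe
$p\subseteq w\rs I$ which contains $r\rs I$ and this value of $x_b$.
Since $p$ is over $I$ and contains $r\rs I$, it is compatible with $r$.
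By (X1) for $w$, the columns which $p$ assigns are different from the
$n_d^z$ with $d\in D_0$, that is, from the columns which $r$ assigns
outside $I$. So $p\cup r$ is safe. But it forces both (\ref{inB}) and
$x_b(s,j,m)\neq0$, contradicting Lemma \ref{nonzero}. This proves the
claim.

Finally, take $i\geq$ length$(s)$ so large that $r'\subseteq q_i$. Then
$q_i\Vdash s\in B$. As $B$ is forced to be monotone and contained in
$Q$, it follows that $q_i\Vdash\xi\rs i\in Q$. This contradicts
(\ref{fail}).
\end{proof}

\section{Questions}

The most obvious question is what happens when bar induction is assumed
for all monotone bars. That principle is stronger than the one in BSK,
but it too is accepted both classically and intuitionistically. Our
model is of no help here, for the following reason. In it,
$\Ba=\bigcup_nS_n$ with each $S_n$ having at most one element. Then
\[ B=\{s\mid\exists n<\mbox{length}(s)\;\exists x\in S_n\;\;x(n)=s(n)\} \]
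is a monotone bar. The set $\{s\mid\neg\neg(s\in B)\}$ is inductive,
because if $s\notin B$ then $s^\frown0$ and $s^\frown1$ cannot both be
in $B$. Yet it does not contain the empty sequence. So any model for the
stronger principle would have to collapse the hierarchy without
numbering the sequences one by one. Is there such a model, or does
monotone bar induction prove the hierarchy theorem?

We have shown that BSK does not refute $\Pg3\subseteq\Sg3$. Does it
refute the opposite inclusion, $\Sg3\subseteq\Pg3$? At the second level
the two inclusions needed quite different refutations, so there is no
reason to expect symmetry at the third.

Our collapse depends on the parameter $\beta$. It has to, since in a
Heyting-valued model over a classical universe, the statements of
first-order arithmetic keep their classical truth values. Can the
parameter-free arithmetical hierarchy collapse consistently with BSK? A
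positive answer would call for a model of a different kind.

\begin{thebibliography}{99}

\bibitem{FH} M.~P.~Fourman and J.~M.~E.~Hyland, Sheaf models for
analysis, in {\it Applications of Sheaves}, Lecture Notes in Mathematics
753, Springer, 1979, 280--301.

\bibitem{G} R.~J.~Grayson, Heyting-valued models for intuitionistic set
theory, in {\it Applications of Sheaves}, Lecture Notes in Mathematics
753, Springer, 1979, 402--414.

\bibitem{KV} S.~C.~Kleene and R.~E.~Vesley, {\it The Foundations of
Intuitionistic Mathematics, Especially in Relation to Recursive
Functions}, North-Holland, 1965.

\bibitem{L} R.~S.~Lubarsky, On the Cauchy completeness of the
constructive Cauchy reals, {\it Mathematical Logic Quarterly} 53 (2007),
396--414; arXiv:1510.00639.

\bibitem{M1} J.~R.~Moschovakis, Classical and constructive hierarchies
in extended intuitionistic analysis, {\it Journal of Symbolic Logic} 68
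(2003), 1015--1043.

\bibitem{M2} J.~R.~Moschovakis, Solovay's relative consistency proof for
FIM and BI, arXiv:2101.05878.

\bibitem{MM} J.~R.~Moschovakis and Y.~N.~Moschovakis, Intuitionism and
effective descriptive set theory, {\it Indagationes Mathematicae} 29
(2018), 396--428.

\bibitem{V1} W.~Veldman, The Borel Hierarchy Theorem from Brouwer's
intuitionistic perspective, {\it Journal of Symbolic Logic} 73 (2008),
1--64.

\bibitem{V2} W.~Veldman, Projective sets, intuitionistically,
arXiv:1104.3077.

\end{thebibliography}

\end{document}
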